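\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Zee Model Limits the Tau Couplings of the Second Higgs Doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the exclusion of the minimal Zee model to a large part of the general one, by proving that the couplings of the second Higgs doublet to the right-handed tau are bounded by its couplings to the lighter leptons. For normal ordering and $\sum m_i\le 0.072$ eV, at most 8.2\% of its leptonic width can go to $\tau\tau$ and at most 16\% to $\tau\nu$, compared with 99.6\% in the minimal model. No texture is assumed, and the first bound is close to optimal. Two extensions of the minimal model are examined as applications.
\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations require fields beyond those of the standard model. Radiative models use few new fields and attribute the smallness of the masses to a loop factor; they are reviewed in \cite{Cai}. The oldest is the Zee model \cite{Zee}, which adds a second Higgs doublet and a charged singlet. Its minimal version was excluded more than twenty years ago, whereas its general version can reproduce any neutrino mass matrix. It is therefore natural to ask how far from the first one must go to agree with the data, and what that distance means for the new scalars.

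\section{General Zee model}

In the minimal model \cite{Wolf} only one doublet couples to leptons, and the neutrino mass matrix has zero diagonal. Koide \cite{Koide} and Frampton, Oh and Yoshikawa \cite{FOY} showed that the resulting solar mixing is too close to maximal, and later data excluded the model \cite{He}. Flavor-changing couplings of the second doublet remove the zeros \cite{BGS,FOY}.

The general model has been studied mostly through textures and scans. He and Majee \cite{HM} kept only the terms proportional to $m_\tau$ and found that the ordering must then be inverted. Herrero-Garc\'{\i}a {\it et al.} \cite{HG} obtained normal ordering in a texture with $f_{e\mu}=0$, where the $\tau\tau$ element comes from a term proportional to $m_\mu$; see also \cite{AG}. Charged scalars decaying mainly to muons were found in parts of the parameter space in \cite{AR}. The mass formula has also been solved for the doublet couplings in terms of the singlet couplings $f_{ab}$ \cite{Machado,HT,Chen}. These works suggest that normal ordering disfavors large tau couplings, but they do not bound them. The ratios of the $f_{ab}$ are unknown, and a large ratio can compensate a small lepton mass. The minimal model itself relies on this.

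The question has become sharper with the recent data. A global fit \cite{fit} which includes JUNO \cite{JUNO} prefers normal ordering at a nominal $3.8\sigma$. For that ordering its $3\sigma$ ranges give
\begin{equation}
0.40\le t\equiv|U_{\tau3}|^2\le0.55,\qquad \sin^2\theta_{12}\le0.321,\qquad \sin^2\theta_{13}\le0.024,
\label{data}
\end{equation}
with $\Delta m^2_{21}=(7.22-7.63)\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=(2.461-2.553)\times10^{-3}$ eV$^2$. In $\Lambda$CDM, DESI and CMB data give $\sum m_i<0.064$ eV at 95\% C.L. \cite{DESI}. We shall use the weaker condition $\sum m_i\le0.072$ eV, which implies
\begin{equation}
k\equiv m_2/m_3\le 1/4 ,
\label{kmax}
\end{equation}
and we shall also give results for larger $k$.

In this paper we eliminate $f$ altogether. We obtain inequalities for the doublet couplings which hold for every $f$ and all phases, with the electron mass retained.

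In the Higgs basis, with $m=\mathrm{diag}(m_e,m_\mu,m_\tau)$, the couplings are
\begin{equation}
-{\cal L}=\overline{\ell_R}\Big(\frac{\sqrt2\,m}{v}H_1^\dagger+YH_2^\dagger\Big)L+L^TC\,i\sigma_2 fL\,h^+ +\mu H_1^Ti\sigma_2H_2\,h^- +{\rm h.c.}
\end{equation}
Here $f$ is antisymmetric, $Y$ is arbitrary, and the first index of $Y_{ab}$ labels the right-handed lepton. The one-loop mass matrix is \cite{BGS,HT}
\begin{equation}
M=fX+(fX)^T,\qquad X=\kappa\, mY,
\label{M}
\end{equation}
where $\kappa$ is a flavor-blind loop factor. All our results follow from Eq.~(\ref{M}). The quantities to be bounded are
\begin{equation}
R_0=\frac{|Y_{\tau\tau}|^2}{Y_\ell^2},\qquad
R_\pm=\frac{\sum_b|Y_{\tau b}|^2}{Y_\ell^2},\qquad
Y_\ell^2=\sum_b\big(|Y_{eb}|^2+|Y_{\mu b}|^2\big).
\end{equation}
Of the leptonic decays which proceed through $Y$, the share of $\tau\tau$ for the neutral scalars is at most $R_0/(1+R_0)$, and the share of $\tau\nu$ for the charged scalar is $R_\pm/(1+R_\pm)$. The minimal model has $Y\propto m$, so that $R_0=R_\pm\simeq m_\tau^2/m_\mu^2=283$.

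We first note what becomes of the zero diagonal in the general model. Suppose that $X=P\,\mathrm{diag}(x_1,x_2,x_3)P^{-1}$. Then Eq.~(\ref{M}) is equivalent to
\begin{equation}
(P^TMP)_{ij}=(P^TfP)_{ij}\,(x_j-x_i).
\label{oblique}
\end{equation}
Hence
\begin{equation}
w^TMw=0\quad\mbox{for every eigenvector $w$ of $X$}.
\label{crit}
\end{equation}
Conversely, if the $x_i$ are distinct and Eq.~(\ref{crit}) holds, Eq.~(\ref{oblique}) defines an antisymmetric $f$ which reproduces $M$. For distinct $x_i$, Eq.~(\ref{crit}) is thus necessary and sufficient. The general model is the minimal one written in a basis which need not be orthogonal.

To obtain bounds we use the null vector of $f$, namely $u=(u_e,u_\mu,u_\tau)=(f_{\mu\tau},-f_{e\tau},f_{e\mu})$. In components, as in \cite{Chen},
\begin{eqnarray}
M_{\tau\tau}&=&2(u_\mu X_{e\tau}-u_eX_{\mu\tau}),\nonumber\\
M_{\mu\mu}&=&2(u_eX_{\tau\mu}-u_\tau X_{e\mu}),\nonumber\\
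M_{ee}&=&2(u_\tau X_{\mu e}-u_\mu X_{\tau e}),\nonumber\\
M_{\mu\tau}&=&u_e(X_{\tau\tau}-X_{\mu\mu})-u_\tau X_{e\tau}+u_\mu X_{e\mu},\nonumber\\
M_{e\tau}&=&u_\mu(X_{ee}-X_{\tau\tau})+u_\tau X_{\mu\tau}-u_eX_{\mu e},\nonumber\\
M_{e\mu}&=&u_\tau(X_{\mu\mu}-X_{ee})-u_\mu X_{\tau\mu}+u_eX_{\tau e}.
\label{comp}
\end{eqnarray}
Since $fu=0$, we have the known constraint $u^TMu=0$ \cite{Felkl}. It is the only condition on a nonzero $f$. Indeed, in a basis where $u=(0,0,1)$ the first line of Eq.~(\ref{comp}) is this constraint, and the other five lines fix independent entries of $X$. The same observation shows that if $M_{\tau\tau}=0$, the choice $f_{e\tau}=f_{\mu\tau}=0$ leaves the whole tau row of $Y$ free. A bound is possible only when $M_{\tau\tau}\ne0$, which we now assume.

Let the neutrino masses be $m_{\rm max}\ge m_{\rm mid}\ge m_{\rm min}$, and define
\begin{equation}
r_{ab}=\frac{M_{ab}}{M_{\tau\tau}},\qquad
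\rho^2=|r_{e\tau}|^2+|r_{\mu\tau}|^2,\qquad
\sigma^2=\frac{m_{\rm max}m_{\rm mid}}{|M_{\tau\tau}|^2}.
\end{equation}
By the first line of Eq.~(\ref{comp}), $u_e$ and $u_\mu$ do not both vanish. Inserting that line into $M_{\mu\tau}=r_{\mu\tau}M_{\tau\tau}$ and $M_{e\tau}=r_{e\tau}M_{\tau\tau}$, we find
\begin{eqnarray}
u_e\,(X_{\tau\tau}-X_{\mu\mu}+2r_{\mu\tau}X_{\mu\tau})&=&(u_\tau+2r_{\mu\tau}u_\mu)X_{e\tau}-u_\mu X_{e\mu},
\label{I}\\
u_\mu\,(X_{\tau\tau}-X_{ee}+2r_{e\tau}X_{e\tau})&=&(u_\tau+2r_{e\tau}u_e)X_{\mu\tau}-u_eX_{\mu e}.
\label{II}
\end{eqnarray}
If the electron row is dropped, Eq.~(\ref{I}) reduces to a relation which can be read off from Refs.~\cite{HT,Chen}. This step fails when $u_e$ is small, and so both equations are needed.

They are homogeneous in $u$, and we normalize to $|u_e|^2+|u_\mu|^2=1$. Completing the square in $u^TMu=0$ gives
\begin{equation}
(u_\tau+r_{e\tau}u_e+r_{\mu\tau}u_\mu)^2=-\frac{\tilde u^T(\mathrm{adj}\,M)\,\tilde u}{M_{\tau\tau}^2},\qquad \tilde u=(u_\mu,-u_e,0).
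\end{equation}
The singular values of the cofactor matrix $\mathrm{adj}\,M$ are the products $m_im_j$ with $i\ne j$, and $\tilde u$ is a unit vector. Therefore
\begin{equation}
|u_\tau+r_{e\tau}u_e+r_{\mu\tau}u_\mu|\le\sigma .
\label{xi}
\end{equation}
The coefficients $u_\tau+2r_{\mu\tau}u_\mu$ and $u_\tau+2r_{e\tau}u_e$ differ from this combination by $\pm(r_{\mu\tau}u_\mu-r_{e\tau}u_e)$. Both are thus at most $\rho+\sigma$ in modulus. This is what prevents a hierarchy in $f$ from producing a large tau coupling.

Now put
\begin{equation}
\epsilon=\frac{m_e}{m_\mu},\qquad N=\max(2|r_{\mu\tau}|,\rho+\sigma),\qquad
Y_\times^2=|Y_{e\mu}|^2+|Y_{e\tau}|^2+|Y_{\mu e}|^2+|Y_{\mu\tau}|^2 .
\end{equation}
If $|u_e|^2\ge\epsilon/(1+\epsilon)$, we apply the Schwarz inequality to Eq.~(\ref{I}):
\begin{eqnarray}
|m_\tau Y_{\tau\tau}-m_\mu Y_{\mu\mu}|^2&\le&\Big[4|r_{\mu\tau}|^2+\epsilon^2\frac{1+N^2}{|u_e|^2}\Big]m_\mu^2Y_\times^2\nonumber\\
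&\le&\big[N^2+(\epsilon+\epsilon^2)(1+N^2)\big]m_\mu^2Y_\times^2 .
\label{caseI}
\end{eqnarray}
Otherwise $|u_\mu|^2>1/(1+\epsilon)$, and we apply it to Eq.~(\ref{II}):
\begin{eqnarray}
|m_\tau Y_{\tau\tau}-m_eY_{ee}|^2&\le&\Big[4\epsilon^2|r_{e\tau}|^2+\frac{N^2+|u_e|^2}{|u_\mu|^2}\Big]m_\mu^2Y_\times^2\nonumber\\
&\le&\big[N^2+(\epsilon+4\epsilon^2)(1+N^2)\big]m_\mu^2Y_\times^2 .
\label{caseII}
\end{eqnarray}
With $\eta=\epsilon+4\epsilon^2<0.005$ and $K^2=N^2+\eta(1+N^2)$, the two cases together give our main inequality,
\begin{equation}
m_\tau|Y_{\tau\tau}|\le\max\big(m_e|Y_{ee}|,\,m_\mu|Y_{\mu\mu}|\big)+K\,m_\mu Y_\times .
\label{main}
\end{equation}
It contains neither $f$ nor any parameter of the scalar potential. One more use of the Schwarz inequality yields
\begin{equation}
R_0\le\frac{m_\mu^2}{m_\tau^2}\,(1+\eta)(1+N^2).
\label{R0}
\end{equation}

The rest of the tau row is bounded too. Make a unitary rotation $V$ of the $e$ and $\mu$ indices, $X\to V^\dagger XV$, $f\to V^TfV$, $M\to V^TMV$, chosen so that $u_\mu=0$. This preserves Eq.~(\ref{M}), $M_{\tau\tau}$, the masses, the norm of the tau row of $X$, and the joint norm of the other two rows. Write $X_{a\cdot}$ for a row and $\zeta=u_\tau/u_e$. Then $M_{\tau\tau}=-2u_eX_{\mu\tau}$, and the lines of Eq.~(\ref{comp}) for $M_{e\mu}$, $M_{\mu\mu}$ and $M_{\mu\tau}$ become
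\begin{equation}
X_{\tau\cdot}=\zeta X_{e\cdot}+X_{\mu\mu}\,(-\zeta,0,1)-X_{\mu\tau}\,(2r_{e\mu},r_{\mu\mu},2r_{\mu\tau}).
\end{equation}
Equation (\ref{xi}) gives $|\zeta|\le|r_{e\tau}|+\sigma$, so that $2|\zeta|^2\le4|r_{e\tau}|^2+4\sigma^2$. It follows that
\begin{eqnarray}
\frac{\|X_{\tau\cdot}\|^2}{\|X_{e\cdot}\|^2+\|X_{\mu\cdot}\|^2}&\le&1+2|\zeta|^2+4|r_{e\mu}|^2+|r_{\mu\mu}|^2+4|r_{\mu\tau}|^2\nonumber\\
&\le&4\sigma^2+2\sum_{a,b}|r_{ab}|^2-1 .
\end{eqnarray}
We use $\sum_{a,b}|M_{ab}|^2=\sum_im_i^2$ and return to the original basis, where the denominator is at most $|\kappa|^2m_\mu^2Y_\ell^2$. The result is
\begin{equation}
R_\pm\le\frac{m_\mu^2}{m_\tau^2}\left[\frac{2(m_{\rm max}+m_{\rm mid})^2+2m_{\rm min}^2}{|M_{\tau\tau}|^2}-1\right].
\label{Rpm}
\end{equation}

We next check how much has been lost in Eq.~(\ref{R0}). Let $z_\pm$ be the roots of $z^2+2r_{\mu\tau}z+r_{\mu\mu}=0$, assumed distinct, and consider
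\begin{equation}
X=\left(\begin{array}{ccc}0&0&0\\0&1&-s\\ x&\ r_{\mu\mu}s\ &1+2r_{\mu\tau}s\end{array}\right),\qquad s\ne0,\quad sz_\pm\ne1 .
\end{equation}
The vectors $(0,1,z_\pm)$ are eigenvectors with eigenvalues $1-sz_\pm$, and they satisfy Eq.~(\ref{crit}). For $w=(1,sy,y)$ the condition $w^TMw=0$ is quadratic in $y$, with leading coefficient $M_{\tau\tau}(1-sz_+)(1-sz_-)\neq0$, so it has a root. Choosing $x=-y(1-sz_+)(1-sz_-)$ makes $Xw=0$. The three eigenvalues are distinct, and hence an $f$ exists which reproduces $M$. For this solution
\begin{equation}
R_0=\frac{m_\mu^2}{m_\tau^2}\,\frac{|1+2r_{\mu\tau}s|^2}{1+|s|^2}\ \longrightarrow\ \frac{m_\mu^2}{m_\tau^2}\,(1+4|r_{\mu\tau}|^2)\qquad(s\to2r_{\mu\tau}^*).
\label{attain}
\end{equation}
Equation (\ref{R0}) is therefore optimal to within 0.5\% whenever $2|r_{\mu\tau}|\ge\rho+\sigma$.

There is a second family of solutions, which is missed if $m_e$ is set to zero at the outset. Take $u=(0,1,z_\pm)$, which obeys $u^TMu=0$, together with any corresponding $X$. Adding $\Lambda u$ to the last column of $X$ leaves $M$ unchanged, and $R_0\to|z_\pm|^2m_\mu^2/m_\tau^2$ as $\Lambda\to\infty$.

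For small $\epsilon$ nothing exceeds these two families. In the case of Eq.~(\ref{caseI}), $R_0m_\tau^2/m_\mu^2\le1+4|r_{\mu\tau}|^2+O(\epsilon)$. In the other case $|u_e|^2<\epsilon$, so Eq.~(\ref{II}) gives $R_0m_\tau^2/m_\mu^2\le|u_\tau/u_\mu|^2+O(\sqrt\epsilon)$, while $u^TMu=0$ forces $u_\tau/u_\mu$ to approach $z_+$ or $z_-$. Thus the supremum over all Zee models with a given $M$ obeys
\begin{equation}
\lim_{\epsilon\to0}\ \sup R_0=\frac{m_\mu^2}{m_\tau^2}\,\max\big(1+4|r_{\mu\tau}|^2,\ |z_+|^2,\ |z_-|^2\big).
\label{sup}
\end{equation}

We now compare with the data. For normal ordering and arbitrary Dirac and Majorana phases,
\begin{equation}
|M_{\tau\tau}|\ge m_3D,\qquad D\equiv t-k(1-t),\qquad
\sum_a|M_{a\tau}|^2=\sum_im_i^2|U_{\tau i}|^2\le m_3^2\,[t+k^2(1-t)] .
\label{D}
\end{equation}
For $k\le1/2$ and $t$ in the range (\ref{data}), $D$ is positive and
\begin{equation}
\rho^2\le\bar\rho^2\equiv\frac{t(1-t)(1+k)^2}{D^2},\qquad \sigma^2\le\frac{k}{D^2}\le\bar\rho^2 .
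\end{equation}
The last step follows from $t(1-t)(1+k)^2-k=D(1-t-kt)>0$. Hence $N\le2\bar\rho$, and
\begin{equation}
R_0\le1.005\,\frac{m_\mu^2}{m_\tau^2}\,(1+4\bar\rho^2),\qquad
R_\pm\le\frac{m_\mu^2}{m_\tau^2}\left[\frac{2(1+k)^2+2k^2}{D^2}-1\right].
\label{tk}
\end{equation}
Both limits grow with $k$ and fall with $t$. Some values are listed in Table~\ref{tab}.

\begin{table}
\caption{Upper limits from Eq.~(\ref{tk}), rounded upward. The value $t=0.40$ covers the $3\sigma$ range and $t=0.444$ is the best fit of \cite{fit}. The mass sums use the best-fit splittings.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{$t=0.40$} & \multicolumn{2}{c}{$t=0.444$}\\
$k$ & $\sum m_i$ (eV) & $R_0$ & $R_\pm$ & $R_0$ & $R_\pm$\\
\hline
0.20 & 0.066 & 0.067 & 0.130 & 0.050 & 0.091\\
0.25 & 0.073 & 0.089 & 0.181 & 0.063 & 0.120\\
0.40 & 0.095 & 0.27 & 0.59 & 0.15 & 0.31\\
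0.50 & 0.113 & 0.78 & 1.8 & 0.30 & 0.64\\
\end{tabular}
\end{ruledtabular}
\end{table}

Under Eqs.~(\ref{data}) and (\ref{kmax}) the weakest limits occur at $t=0.40$, $k=1/4$, where $D=1/4$, $\bar\rho^2=6$ and $K<4.92$. We obtain
\begin{equation}
|Y_{\tau\tau}|\le0.06\,\max\big(\epsilon|Y_{ee}|,|Y_{\mu\mu}|\big)+0.30\,Y_\times,\qquad R_0<0.089,\qquad R_\pm<0.181 .
\label{numbers}
\end{equation}
The $\tau\tau$ share is then below 8.2\% and the $\tau\nu$ share below 16\%.

Little room is left for improving the limit on $R_0$. Take $\sin^2\theta_{23}=0.587$, $\sin^2\theta_{12}=0.303$, $\sin^2\theta_{13}=0.022$, $\delta=\pi$, and signed masses $(-0.184,-0.25,1)\,m_3$. Then
\begin{equation}
(M_{\tau\tau},M_{\mu\tau},M_{\mu\mu})=(0.271,\,0.593,\,0.472)\,m_3,
\end{equation}
and Eq.~(\ref{attain}) reaches $R_0=0.071$. Since $R_\pm\ge R_0$, the limit on $R_\pm$ is within a factor of 2.6 of the best possible one.

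A weaker statement holds with no assumption on the ordering or the mass scale. Equations (\ref{I})--(\ref{xi}) remain valid when any flavor $c$ with $M_{cc}\ne0$ takes the place of $\tau$. With $q=m_{\rm max}/|M_{cc}|$ we have $\rho^2\le q^2-1$ and $\sigma\le q$. We use whichever of Eqs.~(\ref{I}) and (\ref{II}) has a prefactor of squared modulus at least $1/2$, and find for one flavor $d\neq c$
\begin{equation}
|X_{cc}-X_{dd}|^2\le\big[4\rho^2+2(\rho+\sigma)^2+1\big]\sum_{a\ne b}|X_{ab}|^2\le12q^2\sum_{a\ne b}|X_{ab}|^2 .
\end{equation}
For normal ordering with $k\le1/2$, Eq.~(\ref{D}) gives $q\le10$ for $c=\tau$. Every other spectrum, normal or inverted, has $m_1\ge0.95\,m_2$ and $m_3\le2m_2$. The limits on $\theta_{12}$ and $\theta_{13}$ in Eq.~(\ref{data}) apply to both orderings, and so
\begin{equation}
|M_{ee}|\ge c_{13}^2(m_1c_{12}^2-m_2s_{12}^2)-m_3s_{13}^2\ge0.26\,m_2\ge0.13\,m_{\rm max}.
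\end{equation}
Then $q<10$ for $c=e$. In all cases, therefore,
\begin{equation}
\min_{c\ne d}|m_cY_{cc}-m_dY_{dd}|\le35\Big(\sum_{a\ne b}m_a^2|Y_{ab}|^2\Big)^{1/2}.
\label{any}
\end{equation}

We conclude that the minimal model lies inside an excluded neighborhood of explicit size, whatever the spectrum. For the spectrum now preferred, it exceeds the limit on $R_0$ by a factor of more than 3000, and every Zee model whose second doublet couples mainly to $\tau_R$ is excluded with it.

\section{Extensions of the minimal Zee model}

We apply these results to two ways of relaxing the minimal model without adding fields: (1) flavor-changing couplings which follow the lepton masses, and (2) a flavor-dependent symmetry of the right-handed leptons.

For model (1) we take the form of Cheng and Sher \cite{CS}, $Y_{ab}=\lambda_{ab}\sqrt{2m_am_b}/v$, and write $\lambda=\max|\lambda_{ab}|$. Then $Y_\times\le1.003\,\lambda\sqrt{2m_\mu m_\tau}/v$. Under Eqs.~(\ref{data}) and (\ref{kmax}), Eq.~(\ref{main}) becomes
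\begin{equation}
|\lambda_{\tau\tau}|\le\left[\frac{m_\mu^2}{m_\tau^2}+1.003\,K\Big(\frac{m_\mu}{m_\tau}\Big)^{3/2}\right]\lambda<0.08\,\lambda .
\end{equation}
Coefficients of a common size are excluded for every $f$. So is the addition of small off-diagonal entries to $Y\propto m$, which was enough to repair the model with an inverted spectrum \cite{BGS,FOY}.

Model (2) is Class I of Nomura and Yagyu \cite{NY}, the only one of their three classes which they found to fit the oscillation data. Each right-handed lepton, in the symmetry basis, couples to a single doublet. If $\Pi$ is the orthogonal projector onto those which couple to the first doublet,
\begin{equation}
Y=\frac{\sqrt2}{v}\,\big[\cot\beta\,(1-\Pi)-\tan\beta\,\Pi\big]\,m .
\end{equation}
Thus $X$ is a Hermitian matrix times a number, and $P$ in Eq.~(\ref{oblique}) can be taken unitary. The matrix $P^TMP$ has the same masses as $M$ and has zero diagonal. Its three independent entries can be made real by rephasing, and it is then real, symmetric and traceless. It follows that
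\begin{equation}
m_{\rm max}=m_{\rm mid}+m_{\rm min}
\label{sumrule}
\end{equation}
for all $f$, $\Pi$ and $\tan\beta$. The trace condition of the minimal model \cite{FOY} therefore survives in this extension, although the diagonal zeros do not. With the measured splittings, Eq.~(\ref{sumrule}) gives $\sum m_i=0.115$ eV for normal ordering and $0.100$ eV for inverted ordering. Both values are above the $\Lambda$CDM limit of \cite{DESI}.

Additional fields change the meaning of $Y$ in our inequalities. With more doublets they apply to the linear combination of Yukawa matrices which enters the loop. A doubly charged singlet with symmetric coupling $g$ \cite{ZeeBabu} adds a term proportional to $fmg^*mf^T$. This again has the form (\ref{M}), with $Y$ shifted by a multiple of $g^*mf^T$, and only the shifted matrix is bounded.

\section{Discussion}

The general Zee model accommodates any neutrino mass matrix, but for a light normal spectrum it does so only by reversing the usual hierarchy of Higgs couplings. The new doublet must then couple more strongly to $\mu_R$ or $e_R$ than to $\tau_R$. Searches for it should give weight to the $\mu\tau$, $\mu\mu$ and $\mu\nu$ final states and to their electron counterparts. The discovery of a doublet with $\tau\tau$ as its dominant leptonic mode would rule out the model for such a spectrum.

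The inequalities (\ref{main}), (\ref{R0}) and (\ref{Rpm}) are exact consequences of the one-loop formula. If higher orders shift the mass matrix by $\delta M$, they hold with $M-\delta M$ in place of $M$. The branching shares refer to decays through $Y$, so they describe the physical scalars when mixing with the light Higgs boson and decays through $f$ are negligible.

The numbers in Eq.~(\ref{numbers}) also rest on normal ordering and on the cosmological limit, which relaxes to about 0.16 eV if the dark energy evolves \cite{DESI}. Some such input is unavoidable, because inverted and heavy normal spectra permit $M_{\tau\tau}=0$, and then the tau couplings are free. Equations (\ref{any}) and (\ref{sumrule}) do not depend on it.

\end{document}
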